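\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,a4wide}
\newcommand{\bs}{\backslash}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\nnn}{\mathfrak{n}}
\newcommand{\ooo}{\mathfrak{o}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\iii}{\mathrm{i}}
\newcommand{\level}{\operatorname{level}}
\newcommand{\inorm}{\operatorname{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\cusp}{\operatorname{cusp}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\lVert#1\rVert}
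\newcommand{\sprod}[2]{\langle#1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Normalizing factors for metaplectic groups]{Global normalizing factors without functoriality: metaplectic covers of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
We prove the uniform estimate (TWN+) of Finis and Lapid, on logarithmic derivatives of global normalizing factors,
for the metaplectic covers of every degree of the split groups $\SL(r)$, $\Sp(2r)$ and $\Spin(N)$ over number fields.
The proof needs no functorial transfer, Whittaker model or integral representation, and no functional equation for the $L$-functions involved.
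It rests on residual Eisenstein series on a larger group and on the classification of the spherical unitary dual.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The continuous spectrum enters the trace formula through logarithmic derivatives of intertwining operators.
In their work on limit multiplicities, Finis, Lapid and M\"uller \cite{FLM} singled out a local and a global property of these operators.
The local one, (BD), is now known for all reductive groups \cite{FL2,GLMS}.
The global one concerns the scalar normalizing factor $n_\alpha(\pi,s)$ attached to a discrete automorphic representation $\pi$
of a Levi subgroup and a root $\alpha$. Its strong form, called (TWN+) in \cite{FL}, is the estimate
\begin{equation} \label{eq: TWN}
\int_T^{T+1}\abs{n_\alpha'(\pi,\iii t)}\,dt\ll\log\big(\abs{T}+\Lambda_\alpha(\pi_\infty)+\level_\alpha(\pi)\big),
\end{equation}
uniformly in $\pi$ and $T\in\R$. (The notation is explained in \S\ref{sec: factors}.)

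Finis and Lapid derived \eqref{eq: TWN} from the functional equation of the relevant $L$-functions, together with bounds for their poles and conductors.
They verified these hypotheses for inner forms of $\GL(r)$, quasi-split classical groups and $G_2$.
Their tools were functorial transfer to $\GL(r)$, the Langlands--Shahidi method and Rankin--Selberg integrals.
They also asked whether functoriality can be dispensed with, in a way that would reach other groups.

We give such an argument, and use it to prove \eqref{eq: TWN} for non-linear groups.
Our main result, Theorem \ref{thm: main}, is that (TWN+) holds for every Brylinski--Deligne cover of a split reductive group whose derived group
is simply connected with simple factors of types $A$, $B$, $C$, $D$. There is no restriction on the degree of the cover or on $\pi$.
This includes the Kazhdan--Patterson covers of $\GL(r)$ and all metaplectic covers of $\Sp(2r)$ and $\Spin(N)$.
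Over a totally complex field, the covers of $\SL(r)$, $r\ge3$, and $\Sp(2r)$, $r\ge2$, carry the automorphic forms
for the non-congruence arithmetic subgroups \cite{BMS}.
In degree one we obtain the split classical cases of \cite{FL}, and the split spin groups, without the trace formula.

For covering groups, Gao \cite{Gao} expressed the constant terms of Eisenstein series by $L$-functions and deduced their meromorphic continuation.
As far as we know, the functional equation is not available in the literature in this generality (cf.\ the introduction of \cite{GG}).
The Langlands--Shahidi method extends to the double cover of $\Sp(2r)$ \cite{Sz}, but Whittaker models are not unique in general.
The doubling constructions for covers \cite{Kap,Cai} require special automorphic representations as their input.
Thus the route taken in \cite{FL} is not open to us.

Let us describe the method. Let $c(s)$ be the unramified part of $n_\alpha(\pi,s)$.
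The integral in \eqref{eq: TWN} essentially counts the zeros of $c$ near height $T$.
Once the real poles are under control, the Maass--Selberg relations and Jensen's formula bound the number of zeros at a fixed distance from the imaginary axis.
They give no bound for the zeros very close to the axis. Such a zero is reflected to a pole slightly to the left of the axis.
We pass to a larger classical group, in which one general linear block of the Levi subgroup is repeated $k$ times, and take a residue of Speh type.
The constant term of the resulting Eisenstein series contains a product
\[
c(s)\,c(s+\sigma_0)\cdots c(s+(k-1)\sigma_0),\qquad\sigma_0>0.
\]
If the pole is not cancelled, then it produces a square-integrable automorphic form.
At non-real points this contradicts the symmetry of the Casimir operator. At all but a few real points it contradicts local unitarity.

Several ingredients have close precedents. Residues of Speh type are at the center of \cite{MW89}, and were studied for covers by Suzuki \cite{Su}.
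The use of local unitarity of residues to exclude poles is due to Kim \cite{Kim}.
The construction in \S\ref{sec: block} is a crude substitute for the metaplectic tensor product \cite{Ta},
and the twisting argument in Lemma \ref{lem: pole} is in the spirit of \cite{LRS}.

In \S\ref{sec: log} we prove a criterion for estimating logarithmic derivatives, which replaces \cite[Proposition 2.6]{FL}.
In \S\ref{sec: factors} we state the main theorem and reduce it to one hypothesis of this criterion.
That hypothesis is verified in \S\ref{sec: block} and \S\ref{sec: residual}.

We do not settle (TWN+) for all reductive groups. The argument needs room to enlarge the root system, and exceptional groups are not treated.
For $E_8$ there is no such room at all.

\section{A criterion for logarithmic derivatives} \label{sec: log}

\subsection{}
We consider families of meromorphic functions on $\C$, in which each member comes with a number $X\ge2$.
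All implied constants are uniform in the family. For $T\in\R$ put
\[
\ell_T=\log(X+\abs T),\qquad B(T,R)=\{s\in\C:\abs{s-\iii T}\le R\}.
\]
We write $\ord_\rho f$ for the order of $f$ at $\rho$, which is negative at a pole.

\begin{definition}
A function $e:\C\to\Z_{\ge0}$ is \emph{sparse} if $\sum_{\rho\in B(T,R)}e(\rho)\ll_R\ell_T$ for all $T$ and $R$.
We use the same word for multisets of points.
A non-zero meromorphic function $f$ is \emph{tame} if its zeros and poles are sparse and
\[
\frac{f'(s)}{f(s)}=\sum_{\rho\in B(T,R+1)}\frac{\ord_\rho f}{s-\rho}+O_R(\ell_T),\qquad s\in B(T,R).
\]
\end{definition}

Products and quotients of boundedly many tame functions are tame. If $f$ is tame, so is $f(as+b)$ for $a\asymp1$ and bounded real $b$.

Let $v$ be a place of a fixed number field. We call a function \emph{elementary} at $v$ if it is a constant times
a product of boundedly many factors of the following shape, where $\zeta,\zeta'\in\C$, $a\asymp1$ and $\zeta-\zeta'\ll1$:
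\begin{itemize}
\item $(\zeta-q_v^{-as})^{\pm1}$, if $v$ is finite;
\item $(s-\zeta)^{\pm1}$, $(\zeta-e^{\iii as})^{\pm1}$ or $\Gamma(as+\zeta)/\Gamma(as+\zeta')$, if $v$ is archimedean.
\end{itemize}

\begin{lemma} \label{lem: tame}
\begin{enumerate}
\item Let $S$ be a finite set of places such that $\prod_{v\in S,\,v\nmid\infty}q_v\le X$, and let $f_v$ be elementary at $v$ for $v\in S$.
Then $\prod_{v\in S}f_v$ is tame.
\item If $f$ is tame and $\abs{f(\iii t)}=1$ for $t\in\R$, then $\int_T^{T+1}\abs{f'(\iii t)}\,dt\ll\ell_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the partial fraction expansions of the cotangent and of $\Gamma'/\Gamma$, the function $f_v$ satisfies the two defining bounds
with $\ell_T$ replaced by $\log q_v$ if $v$ is finite, and by $1$ otherwise. This gives the first part.
In the second part $f'/f$ is real on the imaginary axis. Hence, for $T\le t\le T+1$,
\[
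\abs{f'(\iii t)}=\abs{\Re\frac{f'(\iii t)}{f(\iii t)}}\le\sum_{\rho\in B(T,2)}\abs{\ord_\rho f}\frac{\abs{\Re\rho}}{\abs{\iii t-\rho}^2}+O(\ell_T).
\]
The integral of each fraction in the sum over $\R$ is at most $\pi$.
\end{proof}

\subsection{}
The last hypothesis of the following criterion takes the place of a functional equation for $L$-functions.

\begin{proposition} \label{prop: criterion}
Fix $\delta>0$ and $\sigma_1\ge1$. Suppose that the meromorphic function $c$ has the following properties.
\begin{enumerate}
\item $c$ is holomorphic and $\abs{c(s)}\asymp1$ for $\Re s\ge\sigma_1$.
\item $\log\abs{c(\sigma+\iii t)}\le O(\ell_t)+\log^+\abs t^{-1}$ for $\sigma\ge0$ and $t\ne0$.
\item The function $c(s)\overline{c(-\bar s)}$ is tame.
\item For some $\sigma_0\in[2\delta,\sigma_1]$, the restriction of
\begin{equation} \label{eq: p}
p(s)=\max\Big(0,-\sum_{j\ge0}\ord_{s+j\sigma_0}c\Big)
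\end{equation}
to the half-plane $\Re s>-\delta$ is sparse.
\end{enumerate}
Then $c$ is tame.
\end{proposition}

\begin{proof}
We first bound the divisor of $c$. Choose $k\ll1$ with $k\sigma_0>\sigma_1+\delta$, and set $C(s)=\prod_{0\le j<k}c(s+j\sigma_0)$.
For $\Re s>-\delta$ the order of the pole of $C$ at $s$ is $p(s)$, and
\begin{equation} \label{eq: telescope}
\ord_sc=\ord_sC-\ord_{s+\sigma_0}C.
\end{equation}
Apply Jensen's formula to $C$ on the disc with center $\sigma_1+1+\iii T$ and radius $\sigma_1+1$.
We have $\log\abs C=O(1)$ at the center, and the mean of $\log\abs C$ on the boundary is at most $O(\ell_T)$.
The disc contains $O(\ell_T)$ poles, all at distance at least $1$ from the center.
Therefore the concentric disc of radius $\sigma_1+1-\delta/4$ contains $O(\ell_T)$ zeros.
Varying $T$, we see that the zeros of $C$ in $\Re s\ge\delta/2$ are sparse.

By \eqref{eq: telescope}, the poles of $c$ in $\Re s>-\delta$ and the zeros of $c$ in $\Re s\ge\delta/2$ are sparse.
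By (3), the first of these statements implies that the zeros in $\Re s<\delta$ are sparse.
So all zeros of $c$ are sparse, and by (3) again the same holds for all poles.

Now fix $T$ and $R\ge\sigma_1+1$. The function
\[
u(s)=\log\abs{c(s)}-\sum_{\rho\in B(T,2R+1)}\ord_\rho c\,\log\abs{s-\rho}
\]
is harmonic in a neighborhood of $B=B(T,2R)$. Write $u=u_0+u_1$, where $u_0$ is even and $u_1$ is odd under $s\mapsto-\bar s$.
By (3) the gradient of $u_0$ is $O_R(\ell_T)$ on $B$. Thus $u_0=\kappa+O_R(\ell_T)$ on $B$ for some constant $\kappa$.

Let $\omega$ be the harmonic measure on the boundary of the right half of $B$ with respect to the point $s_1=R+\iii T$.
Its density is bounded, and it is $\asymp_R\Re s$ on the semicircle.
Logarithmic singularities are uniformly integrable against $\omega$, so (2) gives $\int\max(u,0)\,d\omega\ll_R\ell_T$.
On the other hand, $\int u\,d\omega=u(s_1)=O_R(\ell_T)$ by (1). Hence
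\[
\int\abs u\,d\omega\ll_R\ell_T.
\]
On the diameter we have $u=u_0$, and therefore $\kappa\ll_R\ell_T$. It follows that $\int\abs{u_1}\,d\omega\ll_R\ell_T$.

Since $u_1$ is odd, it is the integral of its values on the right semicircle against the difference of the Poisson kernels of $B$
at a boundary point $\zeta$ and at $-\bar\zeta$. On $B(T,3R/2)$ this difference is $O_R(\Re\zeta)$.
Thus $u\ll_R\ell_T$ on $B(T,3R/2)$, and the gradient of $u$ is $O_R(\ell_T)$ on $B(T,R)$.
The points $\rho\notin B(T,R+1)$ in the definition of $u$ contribute $O_R(\ell_T)$ to this gradient. The proposition follows.
\end{proof}

\section{Global normalizing factors for covering groups} \label{sec: factors}

\subsection{}
Let $F$ be a number field containing the group $\mu_n$ of $n$-th roots of unity. Let $\ooo$ be its ring of integers and $\A$ its ring of adeles.
Fix an embedding $\mu_n\subset\C^\times$.
Let $G$ be a split reductive group with simply connected derived group, with a fixed Chevalley model and split maximal torus.
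All Levi subgroups will contain this torus.

Let $\tilde G(\A)$ be a central extension of $G(\A)$ by $\mu_n$ of Brylinski--Deligne type \cite{BD,GG},
and let $Q$ be the associated Weyl invariant quadratic form on the cocharacters.
If $G$ is almost simple and $Q=1$ on the short coroots, we speak of the \emph{metaplectic cover} of degree $n$ \cite{Ma}.
Inverse images are marked by a tilde. All functions and representations on them are \emph{genuine}, i.e., $\mu_n$ acts through the fixed embedding.

For a Levi subgroup $M$ we use the standard notation $A_M$, $\aaa_M^*$, and we write $\Sigma_M$ for the set of reduced roots, as in \cite{FL}.
The cover splits over $G(F)$, over $A_M$, and over the adelic points of unipotent radicals.
The theory of Eisenstein series is developed in this setting in \cite{MW}.
We write $\Pi_{\disc}(\tilde M)$ for the set of irreducible subrepresentations of $L^2(A_MM(F)\bs\tilde M(\A))$, and $\Pi_{\cusp}(\tilde M)$ for the cuspidal ones.

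Let $\K(\nnn)\subset G(\hat\ooo)$ be the principal congruence subgroup of level $\nnn$.
Fix an ideal $\nnn_0$, divisible by $n$ and by the different, and a splitting over $\K(\nnn_0)$.
We may assume that the splitting is invariant under $G(\hat\ooo)$ and canonical on the root subgroups.
All levels $\nnn$ will be divisible by $\nnn_0$, and we are free to replace $\nnn_0$ by a fixed multiple.

For $\pi\in\Pi_{\disc}(\tilde M)$ let $\level(\pi)$ be the least norm $\inorm(\nnn)$ such that $\pi$ has a non-zero vector fixed by $\K(\nnn)\cap M(\A)$.
Let $\Lambda(\pi_\infty)\ge1$ be the least eigenvalue in $\pi_\infty$ of $\Delta=1-\sum Z_i^2$.
Here $(Z_i)$ is a basis of the Lie algebra of $M(F_\infty)$, orthonormal for the inner product given by an invariant form and the Cartan involution.
The operator $\Delta$ is a combination of the Casimir operators of $M(F_\infty)$ and of its maximal compact subgroup.
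So, up to powers, $\Lambda$ is the parameter of \cite[Remark 2.8]{FL}. Another choice of inner product changes it by a bounded factor.

We say that $(\pi,\nnn)$ has \emph{size at most $X$} if $\pi$ has a non-zero vector of level $\nnn$ and $\Lambda(\pi_\infty)+\inorm(\nnn)\le X$.
In this case $S$ denotes the set of archimedean places and prime divisors of $\nnn$.
From now on, implied constants depend only on $F$ and the cover.

\subsection{} \label{sec: unram}
We recall the unramified theory \cite{McN,GG,Gao}. For a root $\beta$ of $G$ put $m_\beta=n/\gcd(n,Q(\beta^\vee))$.
The vectors $m_\beta\beta^\vee$ form a root system. Let $\YY_G$ be the lattice which they span.

Let $v\notin S$, with uniformizer $\varpi_v$. The Steinberg elements $\tilde h_\beta(\varpi_v^{m_\beta})$ define a Weyl equivariant embedding of $\YY_G$
into the center of the covering torus. By the Satake isomorphism, each $\theta\in\C[\YY_G]^{W_M}$ therefore defines a spherical Hecke operator
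$T_v(\theta)$ for $\tilde M(F_v)$. The eigenvalues of these operators in $\pi_v$ are given by a homomorphism
\[
z_v:\YY_G\to\C^\times,
\]
unique up to $W_M$, which we call the \emph{parameter} of $\pi_v$. We abbreviate $z_v(m_\beta\beta^\vee)$ to $z_v(\beta)$.
The \emph{exponent} $\nu_v$ is defined by $\abs{z_v(y)}=q_v^{-\sprod{\nu_v}y}$.
Since $\pi_v$ is unitary, $\nu_v$ is bounded and
\begin{equation} \label{eq: herm}
\bar z_v^{-1}\in W_Mz_v.
\end{equation}

For $\alpha\in\Sigma_M$ and $\lambda\in\aaa_{M,\C}^*$ set
\[
c_\alpha(\pi,\lambda)=\prod_{v\notin S}c_\alpha(\pi_v,\lambda),\qquad
c_\alpha(\pi_v,\lambda)=\prod_\beta\frac{1-z_v(\beta)q_v^{-1-m_\beta\sprod\lambda{\beta^\vee}}}{1-z_v(\beta)q_v^{-m_\beta\sprod\lambda{\beta^\vee}}},
\]
where $\beta$ ranges over the roots restricting to positive multiples of $\alpha$.
This is a function of one variable $s$, a positive multiple of $\sprod\lambda{\alpha^\vee}$.
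We write it as $c_\alpha(\pi,s)$. The choice of the multiple does not affect tameness.

\subsection{} \label{sec: operators}
Let $(\pi,\nnn)$ be cuspidal of size at most $X$, and let $P$, $P'$ be parabolic subgroups with Levi subgroup $M$.
By the Gindikin--Karpelevich formula \cite{McN,Gao}, on vectors unramified outside $S$ the global intertwining operator is
\begin{equation} \label{eq: GK}
M_{P'|P}(\lambda)=J_{P'|P}(\lambda)\prod_{\alpha\in\Sigma_P\cap-\Sigma_{P'}}c_\alpha(\pi,\lambda).
\end{equation}
Here $J_{P'|P}$ is the tensor product over $v\in S$ of the unnormalized local operators.
It is a composition of rank one operators $J_\alpha(s)$, one for each $\alpha\in\Sigma_P\cap-\Sigma_{P'}$.
In particular, $c_\alpha(\pi,s)$ is meromorphic. We will use the following standard facts.

\begin{enumerate}
\item[(a)] The orders of the poles of $J_\alpha(s)$ are bounded by a sparse function.
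The scalar $J_{-\alpha}J_\alpha$ is a product over $v\in S$ of elementary functions of $s$.
\item[(b)] The operator $J_{\bar P|P}(\lambda)$, as well as each of its local factors, vanishes at no point.
The same is true for its restriction to any line not contained in its singular set, and for $J_\alpha$.
\item[(c)] The poles of the global rank one operator $c_\alpha(\pi,s)J_\alpha(s)$ in $\Re s>0$ are real and simple.
They occur only if the Levi subgroup generated by $M$ and $\pm\alpha$ contains a non-trivial element $w$ of the Weyl group of $M$, and $w\pi\simeq\pi$
\cite[IV.3.11, IV.3.12]{MW}.
\end{enumerate}

To see (a), embed $\pi_v$ in a representation induced from a supercuspidal one (from the covering torus if $v\mid\infty$), and factor the operator accordingly.
At a finite place, each of the boundedly many factors has at most simple poles, located where $q_v^{as}$ takes a given value, with $a\asymp1$.
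Its $\mu$-function is given by Silberger's formula, and is thus elementary.
For covers see \cite[\S2.4]{Li}, \cite{FS} and \cite{He}.
At an archimedean place the factors are the classical operators for $\SL(2,\C)$, $\SL(2,\R)$ or the double cover of the latter.
For (b), apply the operator to a section with compact support in the open cell and evaluate at the identity, as in the next proof.

\begin{lemma} \label{lem: 123}
For $(\pi,\nnn)$ cuspidal of size at most $X$ and any fixed large $\sigma_1$,
the function $c(s)=c_\alpha(\pi,s)$ satisfies hypotheses (1), (2) and (3) of Proposition \ref{prop: criterion}.
\end{lemma}

\begin{proof}
Hypothesis (1) holds because the exponents are bounded.
By \eqref{eq: herm} and the functional equation of the intertwining operators, $c(s)\overline{c(-\bar s)}$ is the inverse of the scalar $J_{-\alpha}J_\alpha$.
So (3) follows from (a) and Lemma \ref{lem: tame}.

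For (2) we work in the Levi subgroup generated by $M$ and $\pm\alpha$. Let $P=MU$ and $\bar P=M\bar U$ be its two parabolic subgroups with Levi subgroup $M$,
and put $M(s)=M_{\bar P|P}(s)$. We may assume that $s=\sigma+\iii t$ with $0<\sigma\le\sigma_1$ and $t\ne0$.
The square of the norm of a truncated Eisenstein series is non-negative.
By the Maass--Selberg relation \cite[IV.2.3]{MW}, with a fixed truncation parameter $Y$, this means that
\[
e^{-2\sigma Y}\norm{M(s)f}^2\le e^{2\sigma Y}\norm f^2+\frac{2\sigma}{\abs t}\norm f\norm{M(s)f}.
\]
Hence $\norm{M(s)}\ll1+\abs t^{-1}$.

Let $\xi=\otimes\xi_v$ be a unit vector of level $\nnn$ in $\pi$ with $\Delta\xi=\Lambda(\pi_\infty)\xi$. Define a section $f=\otimes f_v$ as follows.
For $v\notin S$ it is spherical. For $v\mid\nnn$ it is supported on $\tilde P(F_v)\K_v(\nnn)$ and equal to $\xi_v$ on $\K_v(\nnn)$.
At infinity it is supported in the open cell, and $f_\infty(\bar u)=\eta(\bar u)\xi_\infty$ for a fixed $\eta\in C_c^\infty(\bar U(F_\infty))$ of integral one.
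Then
\[
(M(s)f)(1)=c(s)\,V\xi,\qquad V\asymp\inorm(\nnn)^{-\dim U}.
\]
In the compact picture, each Sobolev norm of $f$ is at most $(X+\abs t)^{O(1)}$.
The operator $M(s)$ commutes with the maximal compact subgroup, so our bound for its norm also holds for the Sobolev norms.
Moreover, $M(s)f$ has level $\nnn$. The Sobolev inequality on the maximal compact subgroup now gives
$\norm{(M(s)f)(1)}\le(X+\abs t)^{O(1)}(1+\abs t^{-1})$, which is (2).
\end{proof}

\subsection{}
For $\alpha\in\Sigma_M$ let $\hat M_\alpha$ be the group generated by the unipotent groups attached to $\pm\alpha$.
It is almost simple and simply connected, and $M'=M\cap\hat M_\alpha$ is a maximal Levi subgroup of it (cf.\ \cite[\S3]{FL}).
We define $\level_\alpha(\pi)$ and $\Lambda_\alpha(\pi_\infty)$ like $\level(\pi)$ and $\Lambda(\pi_\infty)$, but using only the action of $\tilde M'(\A)$.

Normalizing factors for covers were constructed by Li \cite[\S3]{Li}, following Langlands and Arthur.
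As in \cite[\S3]{FL}, we need only the following properties of $n_\alpha(\pi,s)=\prod_vn_{\alpha,v}(\pi,s)$,
and our results apply to any choice which has them.
\begin{enumerate}
\item[(N1)] $\abs{n_\alpha(\pi,\iii t)}=1$ for $t\in\R$.
\item[(N2)] Each $n_{\alpha,v}(\pi,s)$ is elementary at $v$. (At finite places this comes from the formula for the $\mu$-function in \cite{FS}.)
\item[(N3)] If $v\nmid\nnn_0$ is finite and the restriction of $\pi_v$ to $\tilde M'(F_v)$ has an unramified constituent $\pi'_v$,
then $n_{\alpha,v}(\pi,s)=c_\alpha(\pi'_v,s)$.
\end{enumerate}

\begin{definition}
The cover $\tilde G$ has property (TWN+) if \eqref{eq: TWN} holds for all proper Levi subgroups $M$, all $\alpha\in\Sigma_M$,
all $\pi\in\Pi_{\disc}(\tilde M)$ and all $T\in\R$.
\end{definition}

\begin{theorem} \label{thm: main}
Let $G$ be a split reductive group over $F$ whose derived group is simply connected, with simple factors of types $A$, $B$, $C$ or $D$.
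Then every Brylinski--Deligne cover of $G$ has property (TWN+).
\end{theorem}

We will deduce this from the following statement, which does not involve a choice of normalizing factors.

\begin{theorem} \label{thm: tame}
Let $G$ be $\SL(r)$ or $\Sp(2r)$ with $r\ge2$, or the split group $\Spin(N)$ with $N\ge7$, and let $\tilde G$ be its metaplectic cover of degree $n$.
Let $M$ be a Levi subgroup, $\alpha\in\Sigma_M$, and let $(\pi,\nnn)$ be cuspidal of size at most $X$. Then $c_\alpha(\pi,s)$ is tame.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}, assuming Theorem \ref{thm: tame}]
We first pass to $M'$, as in the first half of the proof of \cite[Lemma 2.13]{FL}. Let $C$ be the centralizer of $M'$ in $M$.
Then $M(\A)$ is a finite union of sets $M(F)M'(\A)C(F_\infty)^\circ g_i\K_M$, where the $g_i$ are finite-adelic and $\K_M$ is the maximal compact subgroup.
Since $C(F_\infty)^\circ$ is connected, its inverse image commutes with $\tilde M'(\A)$.
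Take a form in $\pi$ which realizes both $\level_\alpha(\pi)$ and $\Lambda_\alpha(\pi_\infty)$.
Some translate of it by an element above $C(F_\infty)^\circ g_i\K_M$ has non-zero restriction to $\tilde M'(\A)$.
Decomposing this restriction, we get a constituent $\pi'\in\Pi_{\disc}(\tilde M')$ of $\pi$ and an ideal $\nnn$ such that $(\pi',\nnn)$ has size
$\ll\Lambda_\alpha(\pi_\infty)+\level_\alpha(\pi)$. By (N3),
\[
n_\alpha(\pi,s)=c_\alpha(\pi',s)\prod_{v\in S}n_{\alpha,v}(\pi,s).
\]
By (N1), (N2) and Lemma \ref{lem: tame}, it suffices to show that $c_\alpha(\pi',s)$ is tame.
The group $\hat M_\alpha$ is on the list of Theorem \ref{thm: tame}. Its cover is determined by the restriction of $Q$ \cite{BD},
and is therefore a push-out of a metaplectic cover of degree dividing $n$.

By Langlands's description of the discrete spectrum \cite[Ch.~V, VI]{MW}, $\pi'$ is a subquotient of a representation induced from $\sigma_\mu$.
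Here $\sigma\in\Pi_{\cusp}(\tilde M_1)$ for a Levi subgroup $M_1\subset M'$, and $\mu\in\aaa_{M_1}^*$ is real and bounded.
We obtain $\sigma$ from a cuspidal component of a form realizing the size of $\pi'$.
This preserves the level and the bound on the compact type, and changes the Casimir eigenvalue by a bounded amount.
So the size of $(\sigma,\nnn)$ is at most a fixed power of that of $(\pi',\nnn)$. Finally,
\[
c_\alpha(\pi',\lambda)=\prod_{\alpha_1}c_{\alpha_1}(\sigma,\mu+\lambda),
\]
where $\alpha_1$ ranges over the elements of $\Sigma_{M_1}$ restricting to positive multiples of $\alpha$.
Each factor is tame by Theorem \ref{thm: tame}.
\end{proof}

By Lemma \ref{lem: 123}, to prove Theorem \ref{thm: tame} we only have to verify hypothesis (4) of Proposition \ref{prop: criterion}.

\section{Repeating a block} \label{sec: block}

\subsection{} \label{sec: coordinates}
Let $G$, $M$, $\alpha$ and $(\pi,\nnn)$ be as in Theorem \ref{thm: tame}. We write the roots of $G$ in the usual coordinates $e_1,\dots,e_r$.
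Let $m$ be the common value of $m_\beta$ for the roots $\beta=e_i-e_j$.
We define the \emph{coordinates} $\lambda_i$ of a weight by $\lambda=m^{-1}\sum\lambda_ie_i$. (For $\SL(r)$ they are defined up to a common translation.)
Then $m_\beta\sprod\lambda{\beta^\vee}=\lambda_i\pm\lambda_j$ for $\beta=e_i\pm e_j$, while for $\beta=e_i$ or $2e_i$ it equals $\lambda_i$ or $2\lambda_i$.
Thus the $m_\beta\beta^\vee$ form a classical root system in its standard coordinates.

We may rename the $e_i$, changing some signs if $G\ne\SL(r)$, so that $M$ is described by a partition of the indices into \emph{blocks} and a \emph{tail}.
Each block $I$ contributes the roots $e_i-e_j$ with $i,j\in I$. The tail, which may be empty, contributes all roots of $G$ supported on it.
For $\SL(r)$ there is no tail, and in type $D$ a tail of size one is counted as a block.
We may also assume that we are in one of the following two cases.
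\begin{enumerate}
\item[(A)] There are two blocks $I$ and $I'$ such that $\alpha$ is the restriction of $e_i-e_j$ for $i\in I$, $j\in I'$. We take $s=\lambda_i-\lambda_j$.
\item[(B)] $G\ne\SL(r)$, and there is a block $I$ such that $\alpha$ is a positive multiple of the restriction of $e_i$ for $i\in I$. We take $s=\lambda_i$.
\end{enumerate}
Put $a=\abs I$ and $c(s)=c_\alpha(\pi,s)$. Let $A_0$ be a uniform bound for the absolute values of the coordinates of the exponents $\nu_v$ of $\pi$. Fix
\begin{equation} \label{eq: constants}
\delta=\frac1{4a},\qquad\sigma_1=2A_0+2,\qquad\text{an integer }k>r+2+a(\sigma_1+1).
\end{equation}

Let $G^+\supset G$ be the group of the same type with one more coordinate $e_0$.
Let $H\supset G^+$ be obtained by adding $k-1$ further blocks $I_1,\dots,I_{k-1}$ of size $a$.
We set $I_k=I$ and write $e_{j,1},\dots,e_{j,a}$ for the coordinates in $I_j$.
The metaplectic cover of $H$ of degree $n$ restricts to those of $G^+$ and $G$.
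We take $\nnn_0$ sufficiently divisible for $H$. Enlarging $\nnn_0$ changes $c$ only by elementary factors at a fixed set of places.

Let $M^+$ be the Levi subgroup of $G^+$ with the same roots as $M$. It is the semidirect product of $M=\ker e_0$ and the image of the cocharacter
$\tau=(e_{k,1}-e_0)^\vee$. Let $L$ be the Levi subgroup of $H$ obtained from $M^+$ by adding the blocks $I_1,\dots,I_{k-1}$.

Let $\iota_k:\GL(a)\to G^+$ be the embedding $g\mapsto\operatorname{diag}(\det g^{-1},g)$ into the subgroup $\SL(a+1)$ on the indices $\{0\}\cup I_k$.
Let $\iota_j$ be its conjugate by an element $w_j\in H(\Z)$ representing the interchange of $I_j$ and $I_k$.
Comparing roots and cocharacter lattices, we find direct product decompositions
\begin{equation} \label{eq: product}
L=\iota_1(\GL(a))\times\dots\times\iota_{k-1}(\GL(a))\times M^+,\qquad M^+=\iota_k(\GL(a))\times M_0,
\end{equation}
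where the cocharacters of $M_0$ are those of $G^+$ with no component in $I_k$. Correspondingly,
\begin{equation} \label{eq: lattices}
\YY_H=\YY_1\oplus\dots\oplus\YY_{k-1}\oplus\YY_{G^+},\qquad\YY_j=\bigoplus_{l=1}^a\Z\,m(e_{j,l}-e_0)^\vee.
\end{equation}

The factors in \eqref{eq: product} need not commute in the cover. We therefore introduce
\[
\GG_j=\{\iota_j(g):g\in\GL(a,\A),\ \det g\in(\A^\times)^m\}.
\]
The group $\tilde\GG_j$ commutes with the inverse images of all the other factors.
Indeed, the commutator is bimultiplicative and trivial on root subgroups.
For $\beta=e_{j,l}-e_0$ and a cocharacter $y$, the commutator of lifts of $\beta^\vee(u)$ and $y(u')$ is the power
$Q(\beta^\vee)\sprod\beta y$ of the $n$-th Hilbert symbol $(u,u')$. This is trivial if $u$ is an $m$-th power.

\subsection{}
We can now repeat the block $I$ on the level of automorphic representations.

\begin{lemma} \label{lem: repeat}
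There exists $\Pi\in\Pi_{\cusp}(\tilde L)$, with a non-zero vector of level $\nnn^2$ and with $\Lambda(\Pi_\infty)\ll X$,
whose parameters $z_v$, $v\notin S$, can be chosen with the following properties.
\begin{enumerate}
\item The restriction of $z_v$ to $\YY_G$ is the parameter of $\pi_v$.
\item The number $x_{v,l}=z_v(e_{j,l}-e_0)$ does not depend on $j\in\{1,\dots,k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a remark on Hecke operators. Let $\YY$ be one of the lattices $\YY_j$, $\YY_{G^+}$ or $\YY_G$,
and let $\theta\in\C[\YY]$ be Weyl invariant.
Then $T_v(\theta)$ is a linear combination of right translations by elements of $\tilde\GG_j$, $\tilde M^+(F_v)$ or $\tilde M(F_v)$, respectively.
The same combination represents $T_v(\theta)$ on each of the groups $M$, $M^+$, $L$ which contains this subgroup,
because the Satake integral involves only its root subgroups. Moreover, conjugation by $w_j$ carries the operators for $\YY_k$ to those for $\YY_j$.

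We first extend $\pi$ to $M^+$. Let $\varphi\in\pi$ be a non-zero form of level $\nnn$ with $\Delta\varphi=\Lambda(\pi_\infty)\varphi$.
Let $\eta$ be a fixed smooth bump function on the group of elements of norm one in $F_\infty^\times$, supported in a small neighborhood of $1$.
On this neighborhood we lift $\tau$ continuously to the cover. Put
\[
\phi(\gamma\,b\,g\,\tau(u)\,\kappa)=\varphi(g)\eta(u)
\]
for $\gamma\in M^+(F)$, $b\in A_{M^+}$, $g\in\tilde M(\A)$ and $\kappa\in\K(\nnn)\cap M^+(\A)$, and let $\phi$ vanish elsewhere.
To see that this is well defined, apply $e_0$ and use that $\ooo^\times$ is discrete in $F_\infty^\times$.
The function $\phi$ is cuspidal and square-integrable, and $(\Delta\phi,\phi)\ll X\norm\phi^2$.
It has the same eigenvalues as $\varphi$ under $T_v(\theta)$ for $\theta\in\C[\YY_G]^{W_M}$.
Decomposing $\phi$, we obtain $\pi^+\in\Pi_{\cusp}(\tilde M^+)$, with a vector of level $\nnn$ and with $\Lambda(\pi^+_\infty)\ll X$,
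whose parameters extend those of $\pi$.

Next we restrict to $\GG_k$. Choose the inner products on the Lie algebras compatibly with \eqref{eq: product}.
Let $\varphi^+\in\pi^+$ be a non-zero form of level $\nnn$ which is an eigenfunction of the Laplacians of both factors of $M^+$, with eigenvalues $O(X)$.
Choose finite ideles $u_1,\dots,u_h$ which represent the narrow ideal classes. We may assume that they are supported at the divisors of $\nnn_0$.
Then $\A^\times=\bigcup_iF^\times(\A^\times)^mu_i\hat\ooo^\times$. It follows that
\[
\psi(g)=\varphi^+(g\,x_0\,\tilde\tau(u)),\qquad g\in\tilde\GG_k,
\]
is non-zero for some $x_0\in\tilde M_0(\A)$ and some $u\in\bigcup_iu_i\prod_{v\mid\nnn}\ooo_v^\times$, where $\tilde\tau(u)$ is a lift of $\tau(u)$.
The function $\psi$ is cuspidal, and it has level $\nnn^2$ if $\nnn_0$ is sufficiently divisible.
The element $x_0\tilde\tau(u)$ commutes with the components of $\tilde\GG_k$ at infinity and outside $S$.
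Hence $\psi$ has the same eigenvalues as $\varphi^+$ for the Laplacian of $\GG_k$ and for the Hecke operators attached to $\YY_k$.

Finally, let $\LL=\GG_1\cdots\GG_{k-1}M^+(\A)$, a normal subgroup of $L(\A)$. Its factors commute in the cover, so the formula
\[
\Phi(g_1\cdots g_{k-1}g)=\varphi^+(g)\prod_{j<k}\psi(w_j^{-1}g_jw_j),\qquad g_j\in\tilde\GG_j,\ g\in\tilde M^+(\A),
\]
defines a genuine function on $\tilde\LL$. It is invariant under $A_L$, on the left under $L(F)\cap\LL$, and on the right under $\K(\nnn^2)\cap\LL$.

The group $(F^\times\cap(\A^\times)^m\hat\ooo^\times)/(F^\times)^m$ is finite.
Since $\mu_m\subset F$, each of its non-trivial classes fails to be an $m$-th power at some finite place.
Hence, if $\nnn_0$ is sufficiently divisible, then $L(F)\cap\LL\K(\nnn^2)\subset\LL$.
So $\Phi$ extends to the inverse image of the open subgroup $L(F)\LL(\K(\nnn^2)\cap L(\A))$ as a left $L(F)$-invariant function of level $\nnn^2$.
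Extend it by zero to $\tilde L(\A)$.

The result is a non-zero bounded cuspidal eigenfunction of $\Delta$, with eigenvalue $O(X)$.
By the initial remark and \eqref{eq: lattices}, it is an eigenfunction of all $T_v(\theta)$, with a parameter satisfying (1) and (2).
We take for $\Pi$ any irreducible cuspidal representation to which $\Phi$ has a non-zero projection.
\end{proof}

\subsection{} \label{sec: factorsofPi}
Let $G'$ be the Levi subgroup of $H$ generated by $L$, the roots $\pm\alpha$, and the roots which join the blocks $I_1,\dots,I_k$ to one another.
Then $L$ has corank $k$ in $G'$. We use the following coordinates $y_1,\dots,y_k$ on $(\aaa_L^{G'})_\C^*$.
In case (B), $y_j$ is the common coordinate of $\lambda$ on $I_j$. In case (A) it is this number minus the coordinate on $I'$.
We label the reduced roots of $L$ in $G'$ by the corresponding linear forms. For a suitable parabolic subgroup $P$ of $G'$, the positive ones are
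\[
y_j,\qquad y_i-y_j\ \ (i<j),\qquad\text{and in case (B) also}\quad y_i+y_j\ \ (i<j).
\]

By Lemma \ref{lem: repeat} we have $z_v(e_{i,l}-e_{j,l})=1$. Hence $z_v$ is invariant under the permutations of the blocks $I_1,\dots,I_k$.
The Euler products of $\Pi$ attached to the three kinds of roots are therefore
\[
c(y_j),\qquad b(y_i-y_j),\qquad d(y_i+y_j),
\]
where $b(s)=L_b(s)/L_b(s+1)$, $d(s)=L_d(s)/L_d(s+1)$ and
\[
L_b(s)=\prod_{v\notin S}\prod_{l,l'=1}^a(1-x_{v,l}x_{v,l'}^{-1}q_v^{-s})^{-1},\qquad
L_d(s)=\prod_{v\notin S}\prod_{l,l'=1}^a(1-\omega_vx_{v,l}x_{v,l'}q_v^{-s})^{-1}.
\]
Here $\omega_v=z_v(e_0+e_{k,1})z_v(e_0-e_{k,1})$.

\begin{lemma} \label{lem: pole}
There is $\sigma_0\in[1/a,\sigma_1]$ with the following properties.
\begin{enumerate}
\item The function $b$ has a simple pole at $\sigma_0$, and is holomorphic and non-zero for $\Re s>\sigma_0$.
\item For each root $\gamma=y_i-y_j$, the local operator $J_\gamma(s)$ of $\Pi$ is holomorphic at all real $s\ge\sigma_0$.
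\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq: herm} the multisets $\{x_{v,l}^{-1}\}_l$ and $\{\bar x_{v,l}\}_l$ coincide. Thus
\[
\log L_b(s)=\sum_{v\notin S}\sum_{h\ge1}\frac1h\Big|\sum_lx_{v,l}^h\Big|^2q_v^{-hs}.
\]
This Dirichlet series and $L_b$ both have non-negative coefficients, and so have the same abscissa of convergence $\sigma_0$.
Clearly $\sigma_0\le2A_0+1$. By Cauchy's identity for Schur polynomials, the coefficient of $q_v^{-as}$ in the local factor of $L_b$
is at least $\abs{x_{v,1}\cdots x_{v,a}}^2=1$. Hence $\sigma_0\ge1/a$.

The function $L_b$ is holomorphic and non-zero for $\Re s>\sigma_0$. It is meromorphic on $\C$, since $L_b(s)=b(s)L_b(s+1)$.
By Landau's theorem it has a pole at $\sigma_0$, and then so does $b$.
By facts (b) and (c) of \S\ref{sec: operators}, this pole is simple, $J_\gamma$ is holomorphic at $\sigma_0$,
and $w\Pi\simeq\Pi$ for the interchange $w$ of $I_i$ and $I_j$.

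It remains to consider $s>\sigma_0$. By the Grunwald--Wang theorem there is a Hecke character $\chi$ of odd prime order greater than $an$,
such that $\chi_v=1$ for all $v\in S$. Let $\Pi_\chi$ be the twist of $\Pi$ by $\chi\circ\det_i$, where $\det_i=\sum_le_{i,l}$.
The lifts of $\iota_i(u^n1_a)$, $u\in\A^\times$, are central in $\tilde L(\A)$.
Comparing central characters on them, we get $w\Pi_\chi\not\simeq\Pi_\chi$.
By (c), the global rank one operator of $\Pi_\chi$ is holomorphic for $\Re s>0$.
Its unramified Euler product converges absolutely, and is non-zero, for $\Re s>\sigma_0$.
Its local factors at the additional ramified places vanish nowhere, by (b).
Its factor at $S$ is $J_\gamma(s)$, which must therefore be holomorphic for $s>\sigma_0$.
\end{proof}

\begin{remark}
For $n=1$ we have $\sigma_0=1$ by Rankin--Selberg theory. In general we do not determine $\sigma_0$, and we do not need to.
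\end{remark}

\section{Residual Eisenstein series} \label{sec: residual}

\subsection{}
We need one consequence of the classification of the spherical unitary dual.
By a \emph{string} we mean a finite arithmetic progression of real numbers with difference one.

\begin{lemma} \label{lem: unitary}
Let $v\notin S$, and let $\nu$ be the exponent of an irreducible unramified unitary representation of $\tilde G'(F_v)$.
Let $\mathcal I$ be the set of indices of the simple factor of $G'$ which contains the blocks $I_j$.
\begin{enumerate}
\item In case (A), the multiset $\{\nu_i:i\in\mathcal I\}$ is symmetric about its mean.
\item In case (B), suppose that $\mu=\max_{i\in\mathcal I}\abs{\nu_i}>2$.
Then there is $i\in\mathcal I$ such that $\abs{\nu_i}\ge\mu-2$ and $\abs{\nu_i}+\mu\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is \eqref{eq: herm} for $G'$.

For the second, let $G^\natural$ be the simply connected split linear group whose coroots are the $m_\beta\beta^\vee$,
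for $\beta$ in the given simple factor. It is of type $B$, $C$ or $D$.
By the Bernstein presentation for tame covers \cite{Sa,GG,GGK}, the genuine Iwahori--Hecke algebra of $\tilde G'(F_v)$
contains the Iwahori--Hecke algebra of $G^\natural(F_v)$.
This subalgebra is generated by the elements $T_w$, for $w$ in the finite Weyl group, and the Bernstein elements $\Theta_y$,
for $y$ in the coroot lattice of $G^\natural$.

The embedding respects the involutions. Indeed, in both algebras $T_w^*=T_{w^{-1}}$,
and for dominant $y$ the element $\Theta_y$ is the normalized function on the double coset of $y$.
Additivity of lengths then gives $\Theta_y^*=T_{w_0}\Theta_{-w_0y}T_{w_0}^{-1}$ in both, where $w_0$ is the longest element.

Thus the spherical vector generates a unitary module for the Iwahori--Hecke algebra of $G^\natural(F_v)$.
By the theorem of Barbasch and Moy \cite{BM,BC}, there is a unitary unramified representation of $G^\natural(F_v)$ with exponent $(\nu_i)_{i\in\mathcal I}$.
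An isogeny has finite kernel and cokernel on $F_v$-points, so we may replace $G^\natural$ by a symplectic or orthogonal group.

For these groups the classification \cite{Ba,MT} implies the following.
The multiset $\{\pm\nu_i\}$, with a zero added if the dual group is odd orthogonal, is a union of strings whose midpoints have absolute value at most one.
The string containing $\mu$ ends at $\mu$. It begins at a number $-\abs{\nu_i}\le2-\mu$, and this index $i$ has the required properties.
\end{proof}

\subsection{}
Let $p(s)$ be defined by \eqref{eq: p}, with the number $\sigma_0$ of Lemma \ref{lem: pole}.

\begin{proposition} \label{prop: key}
In case (B), assume that the zeros and poles of $d$ are sparse. Then, in both cases, $p$ is sparse on $\Re s>-\delta$.
\end{proposition}

\begin{proof}
Let $E(f,\lambda)$ be the Eisenstein series on $\tilde G'(\A)$ induced from $\Pi$ and $P$, where $f$ is $\K$-finite and unramified outside $S$.
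Up to conjugation by Weyl group representatives, its cuspidal components are the functions $M_{P'|P}(\lambda)f$, with exponent $\lambda$ along $P'$.
Here $P'$ ranges over the parabolic subgroups of $G'$ with Levi subgroup $L$.
The singularities of $E(f,\lambda)$ are governed by these components \cite[I.4.10, IV.1.9]{MW}.

Consider the line $\lambda(s)$ given by $y_j=s+(k-j)\sigma_0$, and the polynomial
\[
D(\lambda)=\prod_{j<k}(y_j-y_{j+1}-\sigma_0).
\]
By \eqref{eq: GK} and Lemma \ref{lem: pole}, each $D(\lambda)M_{P'|P}(\lambda)$ is holomorphic at a generic point of the line.
The same is then true of $D(\lambda)E(f,\lambda)$. Denote their restrictions to the line by $N_{P'}(s)$ and $\EE(f,s)$.
These are meromorphic functions of $s$.

We first compare the poles of the operators $N_{P'}$ in the half-plane $\Re s>-\delta$.
Note that $N_{P'}=0$ unless all roots $y_j-y_{j+1}$ are negative for $P'$.
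If they are, then the indices $j$ for which $y_j$ is negative for $P'$ form an initial segment $\{1,\dots,i\}$, and $i=k$ only for $P'=\bar P$.
In this situation $N_{P'}(s)$ is a non-zero constant times
\[
J_{P'|P}(\lambda(s))\prod_{j\le i}c(s+(k-j)\sigma_0),
\]
multiplied in case (B) by some of the factors $d(2s+h\sigma_0)$ with $0<h<2k$.
By \eqref{eq: constants}, $c$ has no zero or pole at $s+j\sigma_0$ for $j\ge k$.
Hence the order of the pole of the displayed product over $j$ is $p(s+(k-i)\sigma_0)$.
By facts (a) and (b), and by the assumption on $d$, there is a sparse function $e$ such that for $\Re s>-\delta$:
\begin{itemize}
\item for $P'\ne\bar P$, the pole of $N_{P'}$ at $s$ has order at most $p'(s):=e(s)+\max_{j\ge1}p(s+j\sigma_0)$;
\item the pole of $N_{\bar P}$ at $s$ has order at least $p(s)-e(s)$.
\end{itemize}

We claim that there is a sparse set $\Xi\subset\R$, with characteristic function $1_\Xi$, such that
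\begin{equation} \label{eq: recursion}
p(s)\le\max_{j\ge1}p(s+j\sigma_0)+2e(s)+1_\Xi(s),\qquad\Re s>-\delta.
\end{equation}
Since $p$ vanishes for $\Re s\ge\sigma_1$, iteration gives $p(s)\le\sum_{0\le j<k}(2e+1_\Xi)(s+j\sigma_0)$. So the claim implies the proposition.

Fix $s_0$ with $\Re s_0>-\delta$, and suppose that $N_{\bar P}f$ has a pole of order $h>p'(s_0)$ at $s_0$ for some $f$.
To prove \eqref{eq: recursion}, it is enough to show that $h=p'(s_0)+1$ and that $s_0$ lies in a sparse set $\Xi$.
Write $\EE(f,s)=\sum_i\EE_i\,(s-s_0)^{-i}$. The coefficients $\EE_i$ are automorphic forms, and the leading one is $\EE_h\ne0$.
For $i>p'(s_0)$, only $\bar P$ contributes to the cuspidal components of $\EE_i$.

Put $w=s+(k-1)\sigma_0/2$, the mean of the $y_j$, and let $w_0$ be its value at $s_0$. Then $\Re w_0>0$.
We have $\lambda(s)=\lambda_0+w\varpi$. Here $\varpi$ is the point $y_1=\dots=y_k=1$, a positive multiple of a fundamental weight.
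The real vector $\lambda_0$ is orthogonal to $\varpi$, and is a positive combination of the simple roots labelled $y_j-y_{j+1}$.
So $\Re\lambda(s_0)$ is a combination of all simple roots of $P$ with positive coefficients.
By Langlands's criterion \cite[I.4.11]{MW}, the forms $\EE_i$ with $i>p'(s_0)$ are square-integrable on $A_{G'}G'(F)\bs\tilde G'(\A)$.

Since $\Pi$ is unitary and trivial on $A_L$, the Casimir operator $\Omega$ acts on $\EE(f,s)$ by $\kappa_1+\kappa_2w^2$,
with $\kappa_1\in\R$ and $\kappa_2>0$. Thus, for $\kappa=\kappa_1+\kappa_2w_0^2$,
\[
(\Omega-\kappa)\EE_h=0,\qquad(\Omega-\kappa)\EE_{h-1}=2\kappa_2w_0\,\EE_h.
\]
The operator $\Omega$ is symmetric on square-integrable automorphic forms.
The first equation shows that $w_0^2$ is real. As $\Re w_0>0$, it follows that $s_0$ is real.
If $h-1>p'(s_0)$, then $\EE_{h-1}$ is square-integrable as well, and pairing the second equation with $\EE_h$ gives $\EE_h=0$, a contradiction.
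Hence $h=p'(s_0)+1$.

It remains to locate $s_0$. Fix a place $v\notin S$, and let $\nu$ be the exponent of $\Pi_v$.
The form $\EE_h$ is a square-integrable spherical Hecke eigenfunction at $v$. So Lemma \ref{lem: unitary} applies to the exponent $\nu+\lambda(s_0)$.
Its coordinates on $I_j$ are
\[
\nu_l+s_0+(k-j)\sigma_0,\qquad l=1,\dots,a,
\]
where the numbers $\nu_1\ge\dots\ge\nu_a$ lie in $[-A_0,A_0]$ and do not depend on $j$.
The remaining coordinates in $\mathcal I$ lie in $[-A_0,A_0]$ and do not depend on $s_0$.
(In case (A) this description holds after a common translation.)
By \eqref{eq: constants}, the largest coordinate is $\mu=\nu_1+s_0+(k-1)\sigma_0>A_0+3$, and all coordinates exceed $-A_0-1$.

In case (A), the sum of the largest and the smallest coordinate equals twice the mean.
As a function of $s_0$, this sum is piecewise linear with two pieces, of slopes $2$ and $1$.
Twice the mean is linear in $s_0$ of slope $2ka/(ka+\abs{I'})$, which lies strictly between $1$ and $2$.
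So there are at most two possible values of $s_0$.

In case (B), the coordinate furnished by Lemma \ref{lem: unitary} has absolute value greater than $A_0+1$.
It is therefore positive, and of the form $\nu_l+s_0+(k-j)\sigma_0$. We obtain
\[
2s_0\in-\nu_1-\nu_l-(2k-1-j)\sigma_0+\Z
\]
for some $l$ and $j$. So $s_0$ lies in a union of at most $ka$ cosets of $\frac12\Z$.

In both cases the possible values of $s_0$ form a sparse set $\Xi$. This proves \eqref{eq: recursion}.
\end{proof}

\subsection{}
We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{thm: tame}]
In case (A), Proposition \ref{prop: key} holds unconditionally.
Together with Lemma \ref{lem: 123} and Proposition \ref{prop: criterion}, it shows that $c$ is tame.
This settles case (A) for all the groups in the theorem.

In case (B), the function $d$ is the Euler product attached to the cuspidal representation $\Pi$ of the Levi subgroup $L$ of $H$ and the root $y_1+y_2$.
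After changing the signs of the coordinates in $I_2$, this root falls under case (A).
By Lemma \ref{lem: repeat}, $(\Pi,\nnn^2)$ has size $O(X^2)$. Hence $d$ is tame.
So Proposition \ref{prop: key} applies, and we conclude as before.
\end{proof}

\begin{remark}
In case (A) we have $c(s)=L^S(s)/L^S(s+1)$, where $L^S$ is the metaplectic Rankin--Selberg $L$-function attached to the blocks $I$ and $I'$.
Iterating this relation shows that $L^S$ is tame as well.
In particular, in any vertical strip it has $O(\log(X+\abs T))$ zeros and poles with imaginary part in $[T,T+1]$.
This is the usual Riemann--von Mangoldt bound, obtained here without a functional equation.
\end{remark}

\end{document}
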